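\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title{The thermodynamic Bethe ansatz for the Bogoyavlensky lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the free energy of the Itoh--Narita--Bogoyavlensky lattice of arbitrary range $r$ in generalized Gibbs ensembles built from its local charges and from $r$ families of extensive nonlocal charges. We attach to a finite chain a nested spectrum with $r$ levels and show that the spectral map preserves the logarithmic volume. From this we derive a system of thermodynamic Bethe ansatz equations of type $A_r$ and prove that its unique solution of finite free energy gives the thermodynamics of the lattice. Finally we obtain the densities of states, their large deviations and, for polynomial potentials, the average currents.
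\end{abstract}
\maketitle

\section{Introduction}

The Itoh--Narita--Bogoyavlensky lattices \cite{Na,It,Bo} are the integrable systems
\begin{equation}\label{inb}
\dot a_k=a_k\sum_{i=1}^r(a_{k+i}-a_{k-i}),\qquad a_k>0 .
\end{equation}
For $r=1$ this is the Volterra lattice. For $r\ge2$ the Lax operator has order $r+1$ and is not symmetric.

The large scale behaviour of an integrable lattice is described in terms of generalized Gibbs ensembles. These depend on a pressure $P$ and on a potential $V$, which is a function of the spectral parameter. The basic problem is to find the free energy $F(P,V)$, since its derivatives give the equations of state of generalized hydrodynamics.

For the Toda lattice this was done by Spohn \cite{Sp1}, who noticed that a chain with linearly varying pressure is the Dumitriu--Edelman model \cite{DE} of a log-gas at high temperature. The theory of that lattice now includes large deviations \cite{GM,GGKL} and a hydrodynamic limit \cite{AN}. Log-gases have also been found for the Ablowitz--Ladik, exponential Toda and Volterra lattices, see \cite{MM1,GGGM,Ma} and the references there. In all these models the transfer matrix has size two and the gas has one species. A nested Bethe ansatz has been used for a cellular automaton, the multicolour box-ball system, in \cite{KMP}.

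The Gibbs ensembles of \eqref{inb} with $r\ge2$ were considered by Grava, Gisonni, Gubbiotti and Mazzuca \cite{GGGM}. They pointed out that no random matrix model was available for comparison, and studied the spectrum numerically. Mazzuca and Memin \cite{MM2} proved a central limit theorem for polynomial potentials, but their correspondence with log-gases does not include these lattices.

In this paper we find the free energy for every $r$. The gas has $r$ species, coupled by the Cartan matrix $C$ of type $A_r$. We prove (Theorem \ref{main}) that
\begin{equation}
F(P,V)=\frac1{r(r+1)}\,\frac{\partial}{\partial P}\min\cF ,
\end{equation}
where
\begin{equation}\label{func}
\begin{split}
\cF[\rho]={}&\sum_{j=1}^r\int\big(V_j(e^u)+\log\rho_j(u)-1\big)\rho_j(u)\,du\\
&-\frac12\sum_{i,j=1}^rC_{ij}\iint\log\big|e^u-(-1)^{i+j}e^{u'}\big|\,\rho_i(u)\rho_j(u')\,du\,du'
\end{split}
\end{equation}
and $\rho_j$ has mass $(r+1-j)P$. Traces of powers of the Lax operator contribute only to $V_1$. The other potentials come from the remaining coefficients of the spectral curve. The minimizer also gives the densities of states (Theorem \ref{dos}) and the average currents (Theorem \ref{cur}).

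We follow Spohn's idea of varying the pressure along the chain. This requires a replacement for the Dumitriu--Edelman change of variables, which is Theorem \ref{spec}. The zeros of minors that enter it are close to the generalized eigenvalues of Delvaux and L\'opez Garc\'ia \cite{DL}, who proved reality and interlacing for those. Coordinates of the same kind are known on trigonometric zastava spaces \cite{FKRD}, and their relation to integrals of Coulomb type appears in \cite{BDF}. The interaction in \eqref{func} is that of Nikishin systems \cite{NS} and of the Cauchy matrix chain \cite{BGS}. We give direct proofs of the facts that we need. An analytic difficulty absent for $r=1$ is that $r-1$ of the species feel no confining potential, and are held only by the attraction of their neighbours.

Our results concern equilibrium. We do not prove a hydrodynamic limit, and we compute currents only for local charges in ensembles with polynomial potential. For the complex eigenvalues of the cyclic Lax matrix, studied in \cite{GGGM}, we obtain the power sums but not the distribution in the plane.

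Section 2 introduces the charges and the ensembles. Section 3 contains the spectral change of variables. In Section 4 we solve the variational problem, and in Section 5 we prove the formula for the free energy. Densities of states and currents are treated in Section 6.

\section{Lax operator and conserved charges}

We define the charges and the ensembles, and show that the nonlocal charges are additive up to a bounded error.

Put $d=r+1$ and $(\Lambda\psi)_k=\psi_{k+1}$. Equation \eqref{inb} is equivalent to
\begin{equation}\label{lax}
\dot L=[L,\Lambda^{-d}+\bar a],\qquad L=\Lambda^{-1}+a\Lambda^r,\qquad \bar a_k=a_{k-r}+\dots+a_k .
\end{equation}
The local charges have the densities $\log a_k$ and $q^l_k=\frac1d(L^{dl})_{kk}$, $l\ge1$.

With $\psi_k=\lambda^{-k}\phi_k$ and $z=-\lambda^d$, the equation $L\psi=\lambda\psi$ becomes
\begin{equation}\label{rec}
\phi_{k-1}=\phi_k+z^{-1}a_k\phi_{k+r}.
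\end{equation}
The matrix that sends $(\phi_k,\dots,\phi_{k+r})^T$ to $(\phi_{k-1},\dots,\phi_{k+r-1})^T$ is
\[
A_k(z)=(1+E_{12})\Pi_k,\qquad \Pi_ke_i=e_{i+1}\ \ (i\le r),\qquad \Pi_ke_d=z^{-1}a_ke_1 .
\]
For an interval $I\subset\Z$, $1\le j\le r$ and $c>0$ let
\begin{equation}
B_{j,I}(c)=\prod_{k\in I}c^{j/d}\,{\textstyle\bigwedge^j}A_k\big((-1)^{j-1}c\big),
\end{equation}
with $k$ increasing from left to right. Each factor has nonnegative entries.

Suppose that $a$ has period $N$. The flow $\dot\psi=-(\Lambda^{-d}+\bar a)\psi$ preserves the equation $L\psi=\lambda\psi$ and commutes with $\Lambda^N$. So the Floquet multipliers are conserved, and with them the traces $\tr B_{j,[1,N]}(c)$.

\begin{defi}
Let $\cH$ be the space of $r$-tuples $h$ of finite sums
\[
h_j(x)=\sum_i\gamma_{ji}\log(x+c_i),\qquad c_i>0,\quad\gamma_{ji}\in\R,\quad \sum_i\gamma_{ji}=0 .
\]
A \emph{potential} is an $r$-tuple $V_j=\delta_{j1}v+h_j$, where $h\in\cH$ and $v$ is a real polynomial of degree $D\ge1$ with positive leading coefficient and $v(0)=0$. For large $N$, the \emph{generalized Gibbs ensemble} with pressure $P>0$ is the probability measure
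\begin{equation}\label{gge}
\frac1{Z_N}e^{-H}\prod_{k=1}^Na_k^P\frac{da_k}{a_k},\qquad
H=\frac1d\sum_{k=1}^Nv(L^d)_{kk}+\sum_{j,i}\gamma_{ji}\log\tr B_{j,[1,N]}(c_i).
\end{equation}
Its free energy is $F(P,V)=-\lim N^{-1}\log Z_N$.
\end{defi}

These measures are invariant, because \eqref{inb} is divergence free in the variables $\log a_k$. For $h=0$ they are the ensembles of \cite{GGGM,MM2}. The functions $h_j$, together with the constants, span a dense subspace of $C[0,\infty]$, by uniqueness of the Stieltjes transform.

\begin{rem}
The substitution $a_k=y_k\cdots y_{k+r-1}$ maps the multiplicative lattice $\dot y_k=y_k(y_{k+1}\cdots y_{k+r}-y_{k-1}\cdots y_{k-r})$ to \eqref{inb}. For $N$ prime to $r$ it is a linear isomorphism in logarithmic coordinates. Our results therefore apply to that lattice too.
\end{rem}

We need a description of the entries of $B_{j,I}$. Put $X_k(t)=1+tE_{i,i+1}$ if $k\equiv i\bmod d$ with $1\le i\le r$, and $X_k(t)=1+tzE_{d1}$ if $d\mid k$. Then
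\begin{equation}\label{gauge}
A_1\cdots A_l=X_1(t_1)\cdots X_l(t_l)\,\Pi_1\cdots\Pi_l ,
\end{equation}
where $t_1=\dots=t_r=1$ and
\begin{equation}\label{at}
a_k=(t_kt_{k+1}\cdots t_{k+r})^{-1}.
\end{equation}
Indeed, the vectors $f_k=\Pi_1\cdots\Pi_ke_1$ satisfy $f_{k+r}=z^{-1}a_kf_{k-1}$. Once the matrices $\Pi$ are moved to the right, the $k$-th factor $1+E_{12}$ becomes the elementary matrix that sends $f_k$ to $f_k+f_{k-1}$.

Label a basis vector of $\bigwedge^j\R^d$ by the $d-j$ indices that it omits, called holes. Lift the holes to a \emph{state}, that is, to integers $\eta_1<\dots<\eta_{d-j}<\eta_1+d$. The lifts of a basis vector form an orbit of
\[
\omega(\eta)=(\eta_2,\dots,\eta_{d-j},\eta_1+d).
\]
This map strictly increases every coordinate.

For $z=(-1)^{j-1}c$, a $j\times j$ minor of a product of matrices $X_k(t_k)$ is a sum over paths. A path starts at a fixed lift of the column and ends at any lift of the row. The factors are read from right to left. The factor $X_k$ either does nothing, or moves a hole $\eta_b\equiv k\bmod d$ to $\eta_b+1$, provided that the result is a state. A move has weight $t_k$, or $t_kc$ if $d\mid k$.

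\begin{lemma}\label{ratio}
There is $N_0$ such that all entries of $B_{j,I}(c)$ are positive for $|I|\ge N_0$. For fixed $c$, the ratios $B_{j,I}(c)_{\alpha\beta}/B_{j,I}(1)_{\alpha\beta}$ for any two nonzero entries differ by a factor that is bounded uniformly in $I$ and $a$.
\end{lemma}

\begin{proof}
Any two basis vectors are joined by a bounded number of moves, and each move needs at most $d$ factors. This gives the first claim.

By \eqref{gauge}, the derivative in $\log c$ of the logarithm of an entry is $1/d$ times the mean number of moves, plus $O(1)$. So it is enough to show that the mean numbers of moves for two entries differ by $O(1)$. We may assume that $|I|\ge N_0$.

Fix the row and take initial states $\eta\le\tilde\eta$. Given a path from each, their pointwise minimum and maximum are again paths from $\eta$ and $\tilde\eta$ to the given row, since the lifts of the row are totally ordered. The product of the two weights is unchanged. By the four functions theorem \cite{AD}, the mean final state for $\eta$ is at most that for $\tilde\eta$.

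Any state lies between two lifts of a given column, at bounded distance from both. Hence the mean numbers of moves within one row differ by $O(1)$. Reversing time gives the same within one column.
\end{proof}

Let $\|\cdot\|$ denote the sum of the entries, and put
\[
G^h_I=\sum_{j,i}\gamma_{ji}\log\|B_{j,I}(c_i)\| .
\]

\begin{corol}\label{add}
Uniformly in $a$, we have $G^h_{I\cup J}=G^h_I+G^h_J+O(1)$ for adjacent intervals, and $G^h_I=O(|I|)$. The oscillation of $G^h_I$ in any single variable is $O(1)$. For $|I|\ge N_0$, replacing the norms by the traces or by a fixed entry changes $G^h_I$ by $O(1)$.
\end{corol}

\begin{proof}
Since $\sum_i\gamma_{ji}=0$, only the ratios $\|B_{j,I}(c_i)\|/\|B_{j,I}(1)\|$ matter. By Lemma \ref{ratio}, $B_{j,I}(c_i)$ is entrywise comparable to a scalar multiple of $B_{j,I}(1)$. For a single site the scalar is comparable to $1$.
\end{proof}

\section{The nested spectrum}

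In this section we parametrize a finite chain by $r$ sets of spectral points and their weights, and we compute the Jacobian.

Fix $m\ge1$ and put
\[
K=rdm,\qquad n=K-r,\qquad n_j=(d-j)m ,
\]
so that $n_1+\dots+n_r=K/2$. For arbitrary $t\in(0,\infty)^K$ let
\[
g(z)=X_1(t_1)\cdots X_K(t_K),
\]
and define $a_1,\dots,a_n$ by \eqref{at}. Let $\Delta_I$ be the minor of $g$ with rows $I$ and the first $|I|$ columns. Write $[j]=\{1,\dots,j\}$ and
\[
Q_j=\Delta_{[j]},\qquad R_j=\Delta_{[j-1]\cup\{j+1\}},\qquad Q_0=Q_d=1 .
\]
Since $g(0)$ is upper unitriangular, $Q_j(0)=1$ and the other $\Delta_I$ vanish at $z=0$.

\begin{lemma}\label{deg}
If $|I|=j$ then $\deg\Delta_I\le n_j$. Moreover $\deg Q_j=n_j$, and the moduli $\ell_j$ of the leading coefficients of the $Q_j$ satisfy
\begin{equation}\label{lead}
\ell_1=\prod_kt_k,\qquad \ell_1\cdots\ell_r=\prod_kt_k^{\,k-r\lfloor(k-1)/r\rfloor}.
\end{equation}
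\end{lemma}

\begin{proof}
Assign to $X_k$ the time $K-k$. The holes start at $j+1,\dots,d$. The hole starting at $p$ makes its $(q+1)$-st move at the time $d-p+qr$ plus a delay. The delay is a nonnegative multiple of $d$ and does not decrease with $q$.

A hole therefore makes at most $dm$ moves, and at most $m$ of them carry the factor $c$. It makes exactly $dm$ moves only if it is never delayed.

A path contributing to the coefficient of $c^e$ in $Q_j$ has $de$ moves. So the coefficient of $c^{n_j}$ comes from the single path without delays, in which the holes move in turn. This path uses the factors for which the remainder of $K-k$ modulo $r$ is less than $d-j$. Formula \eqref{lead} follows.
\end{proof}

\begin{prop}\label{sturm}
Put $z=(-1)^{j-1}c$. There are distinct numbers $x_s>0$ and weights $w_s>0$, indexed by a set $S_j$ with $n_j$ elements, such that
\begin{equation}\label{xw}
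Q_j=\prod_{s\in S_j}\Big(1+\frac c{x_s}\Big),\qquad
\frac{R_j}{Q_j}=\sum_{s\in S_j}\frac{w_s\,c}{c+x_s}.
\end{equation}
\end{prop}

\begin{proof}
For $c\le0$ and $t\in[0,\infty)^K$ the path expansion gives $Q_{j\pm1}\ge1$. By the Desnanot--Jacobi identity, $Q_{j-1}Q_{j+1}$ vanishes wherever $Q_j$ and $R_j$ both vanish. So $Q_j+iR_j$ has a continuous argument $\theta(c,t)$ on this convex set, equal to $0$ when $c=0$ or $t=0$.

Fix $c$ large and negative, and raise $t_K,t_{K-1},\dots,t_1$ in turn from $0$ to their values. Raising $t_k$ is a row operation. It changes $Q_j$ only if $k\equiv j\bmod d$, and it is then the clockwise shear $(Q_j,R_j)\mapsto(Q_j+t_kR_j,R_j)$.

After each step the sign of $Q_j$ is $(-1)^{\deg Q_j}$. The degree does not decrease, and it increases by at most one at each step. To see the latter, take a path from $\eta$ to $\omega^{e+1}(\eta)$. Its pointwise minimum with the constant state $\omega^e(\eta)$ ends at $\omega^e(\eta)$ and does not use the last factor.

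Thus the line $Q_j=0$ is crossed $n_j$ times, always clockwise, and $|\theta(c,t)+n_j\pi|<\pi/2$. Now fix $t$ and let $c$ decrease from $0$. The argument must pass through the $n_j$ values $-\pi/2,\dots,-(n_j-\frac12)\pi$. Since $\deg Q_j=n_j$, it passes through each of them exactly once, downwards. So the zeros are negative and simple, and the residues of $R_j/Q_j$ in $c$ are negative. Together with $R_j(0)=0$ and $\deg R_j\le n_j$, this gives \eqref{xw}.
\end{proof}

\begin{defi}
The numbers $x_s$, $s\in S_1\sqcup\dots\sqcup S_r$, form the \emph{nested spectrum} of $a_1,\dots,a_n$. We put
\[
\Omega(x)=\prod_{j=1}^r\ \prod_{s<s'\in S_j}(x_s-x_{s'})^2\ \prod_{j=1}^{r-1}\ \prod_{s\in S_j,\ s'\in S_{j+1}}(x_s+x_{s'})^{-1}.
\]
\end{defi}

Conjugation of $g$ by a positive diagonal matrix changes $t_1,\dots,t_r$ arbitrarily. It preserves the $a_k$, the $x_s$ and the products $t_jw_s$ for $s\in S_j$. So the $x_s$ and these products depend only on $a$.

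By \eqref{gauge}, $Q_j$ is a constant multiple of the first diagonal entry of $B_{j,[1,K]}(c)$, where we set $a_k=1$ for $k>n$. The first entry of $A_1\cdots A_K$ is $\phi_0$, where $\phi$ solves \eqref{rec} with $\phi_k=1$ for $k\ge n$. On the other hand $\lambda^K\phi_0$ is the characteristic polynomial of the section of $L$ on $[1,K]$, by expansion along the first row. Hence
\begin{equation}\label{section}
\det\big(\lambda-L|_{[1,K]}\big)=\prod_{s\in S_1}(\lambda^d-x_s).
\end{equation}
In particular $\sum_ka_k=\sum_{s\in S_1}x_s$.

The linear pressure profile will come from the monomial
\begin{equation}\label{tau}
\tau=\prod_{k=1}^K(t_1\cdots t_k)^{-1}=\prod_{j=1}^rt_j^{-rn_j}\prod_{k=1}^na_k^{\lceil(n+1-k)/d\rceil}.
\end{equation}

\begin{thm}\label{spec}
The map $t\mapsto(x,w)$ is a diffeomorphism of $(0,\infty)^K$ onto the set of all positive $(x,w)$ with $x_s$ strictly increasing within each $S_j$. Moreover
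\begin{gather}
\prod_k\frac{dt_k}{t_k}=\prod_s\frac{dx_s}{x_s}\frac{dw_s}{w_s},\label{vol}\\
\tau=\Big(\Omega(x)\prod_sw_s\Big)^r\ \prod_sx_s^{r-1}\prod_{s\in S_1}x_s,\label{tauspec}\\
t_j^{-1}\le\sum_{s\in S_j}w_s\qquad(1\le j\le r).\label{tw}
\end{gather}
\end{thm}

\begin{proof}
We compute the Lebesgue measure on the coefficients of the first column of $g$ in both systems of coordinates.

\emph{The spectral coordinates.} For $j\le i\le d$ let
\[
p^j_i(\zeta)=\zeta^{n_j}\Delta_{[j-1]\cup\{i\}}(1/\zeta),\qquad n_d=0 .
\]
The polynomial $p^j_j$ is monic, with roots $\xi_s=(-1)^j/x_s$, $s\in S_j$. The others have degree less than $n_j$. For $i>j+1$ we have the Pl\"ucker relation
\[
R_j\Delta_{[j]\cup\{i\}}=Q_j\Delta_{[j-1]\cup\{j+1,i\}}+Q_{j+1}\Delta_{[j-1]\cup\{i\}} .
\]
With \eqref{xw} it gives, for $s\in S_j$ and all $i>j$,
\begin{equation}\label{b}
p^j_i(\xi_s)=b_s\,p^{j+1}_i(\xi_s),\qquad
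b_s=-w_s\xi_s\frac{(p^j_j)'(\xi_s)}{p^{j+1}_{j+1}(\xi_s)} .
\end{equation}
Equivalently,
\begin{equation}\label{nik}
\frac{p^j_i(\zeta)}{p^j_j(\zeta)}=\sum_{s\in S_j}\frac{w_s}{1-\zeta/\xi_s}\ \frac{p^{j+1}_i(\xi_s)}{p^{j+1}_{j+1}(\xi_s)} .
\end{equation}
So $(x,w)$ determines $p^r,\dots,p^1$ in turn.

Let $\cR_j$ be the modulus of the determinant formed by the coefficients of the $n_j+m$ polynomials $\zeta^lp^j_i$, $0\le l<m$, $j\le i\le d$. Then $\cR_d=1$. Reduce modulo $p^j_j$ and evaluate at its roots. By \eqref{b},
\begin{equation}\label{Rrec}
\cR_j=\cR_{j+1}\prod_{s\in S_j}|b_s| .
\end{equation}

Let $dp^j$ be the Lebesgue measure on the free coefficients of $p^j$. Let $\delta$ be the modulus of the Vandermonde determinant of the $\xi_s$, $s\in S_j$. The monic polynomial contributes $\delta\prod d\xi_s$ to $dp^j$. For fixed $\xi$, the differential of $p^j_i(\xi_s)$ is $b_sf_i(\xi_s)$, where $f_i$ is the polynomial of degree less than $n_j$ with
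\[
f_i(\xi_s)=(dp^{j+1}_i)(\xi_s)+p^{j+1}_i(\xi_s)\,d\log|b_s| .
\]
The factors $b_s$ contribute $\prod|b_s|^{d-j}$.

The polynomial $dp^{j+1}_i$ ranges over all polynomials of degree less than $n_j-m$. The top $m$ coefficients of $f_i$ are related by a unitriangular matrix to the sums $\sum_s\xi_s^lf_i(\xi_s)/(p^j_j)'(\xi_s)$, $0\le l<m$. These sums contribute
\[
\Big|\det\Big(\frac{\xi_s^l\,p^{j+1}_i(\xi_s)}{(p^j_j)'(\xi_s)}\Big)_{s,(l,i)}\Big|=\frac{\cR_{j+1}}{\delta} .
\]
Combining these factors with \eqref{Rrec}, we obtain
\[
\frac{dp^j}{\cR_j^{\,d-j}}=\frac{dp^{j+1}}{\cR_{j+1}^{\,d-j-1}}\prod_{s\in S_j}d\xi_s\,d\log|b_s| .
\]
Now $b_s/w_s$ depends only on $x$, and $\prod_{s\in S_j}|\xi_s|=\ell_j$. Therefore
\begin{equation}\label{dp1}
dp^1=\cR_1^r\,\ell_1\cdots\ell_r\prod_s\frac{dx_s}{x_s}\frac{dw_s}{w_s}.
\end{equation}

\emph{The coordinates $t$.} The first column of $g$ is $(Y_1,\dots,Y_d)^T$, where
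\begin{equation}\label{Y}
Y_k=t_kY_{k+1}+z^{-1}Y_{k+d},\qquad Y_{K+1}=z^{rm},\quad Y_{K+2}=\dots=Y_{K+d}=0 .
\end{equation}
Indeed, by descending induction, $X_k\cdots X_Ke_1$ has the entry $z^{-\lfloor(l-1)/d\rfloor}Y_l$ in position $l\bmod d$, for $k\le l\le k+r$.

For $k\le K+1$ the polynomial $Y_k$ has degree $rm$ and leading coefficient $t_k\cdots t_K$. Replacing $Y_{k+d}$ by $Y_k$ creates this one new coefficient and translates the other free coefficients. Hence
\begin{equation}\label{dp2}
dp^1=\prod_k(t_{k+1}\cdots t_K)\,dt_k=\prod_kt_k^k\,\frac{dt_k}{t_k}.
\end{equation}
Also $t_k$ is the ratio of the leading coefficients of $Y_k$ and $Y_{k+1}$. So \eqref{Y} recovers $t$ from $p^1$, and the map $t\mapsto(x,w)$ is injective.

Up to sign, $\cR_1$ is the determinant of the polynomials $z^lY_k$, $0\le l<m$, $1\le k\le d$. We apply to them the row operations
\[
z^lY_k\ \mapsto\ z^lY_k-t_kz^lY_{k+1}=z^{l-1}Y_{k+d}
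\]
for $l=m-1,m-2,\dots$, continuing to negative $l$. At the stage $l=m-q$, the rows with prefactor $z^l$ have consecutive indices ending at $qr+1$, and we transform all of them except the last. We are left with $z^{m-q}Y_{qr+1}$, $1\le q\le dm$, whose degrees are $dm-q$. Thus
\begin{equation}\label{R1}
\cR_1=\prod_{q=1}^{dm}t_{qr+1}\cdots t_K=\prod_kt_k^{\lfloor(k-1)/r\rfloor}.
\end{equation}

\emph{Conclusion.} By \eqref{lead} and \eqref{R1} we have $\cR_1^r\ell_1\cdots\ell_r=\prod t_k^k$. So \eqref{dp1} and \eqref{dp2} give \eqref{vol}. It also follows that $\tau=\cR_1^r\ell_1\cdots\ell_r/\ell_1^{K+1}$. From \eqref{b} and \eqref{Rrec},
\[
\cR_1=\prod_s|b_s|=\ell_1^{dm}\,\Omega(x)\prod_sw_sx_s ,
\]
and this gives \eqref{tauspec}.

Iterating \eqref{nik} at $\zeta=0$ we find
\begin{equation}\label{tsum}
\frac1{t_1\cdots t_j}=\frac{p^1_{j+1}(0)}{p^1_1(0)}=\sum_{s_1\in S_1,\dots,s_j\in S_j}w_{s_1}\prod_{i=2}^j\frac{w_{s_i}}{1+x_{s_i}/x_{s_{i-1}}} ,
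\end{equation}
which implies \eqref{tw}.

It remains to prove that the map is onto. It is a local diffeomorphism by \eqref{vol}, and the target is connected, so it suffices to show that it is proper. Let $(x,w)$ range over a compact set. Then \eqref{tsum} bounds $t_1,\dots,t_r$ above and below. The identity $\sum a_k=\sum_{S_1}x_s$ bounds the $a_k$ above. Finally \eqref{tau} and \eqref{tauspec} bound them below, since their exponents in \eqref{tau} are positive.
\end{proof}

\begin{exam}
Take $r=2$, $m=1$ and all $t_k=1$. Then
\[
Q_1=1+4z+z^2,\quad R_1=3z+z^2,\quad Q_2=1-z,\quad R_2=-3z .
\]
The first level has the points $2\pm\sqrt3$, with weights whose product is $1/6$. The second has the point $1$, with weight $3$. So $\Omega=2$ and both sides of \eqref{tauspec} equal $1$.
\end{exam}

\section{The Bethe ansatz equations}

Here we define the functional \eqref{func} precisely and find its minimizer. The separate double integrals in \eqref{func} need not converge for densities with slowly decaying tails, so we first regroup them.

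Put $M_j=(d-j)P$, so that $\sum_iC_{ji}M_i=\delta_{j1}Pd$. For measures $\rho_j$ on $\R$ with masses $M_j$ let
\[
\Phi_j(y)=\int\varphi_u(y)\,d\rho_j(u),\qquad\varphi_u(y)=1_{u\le y}-1_{0\le y}.
\]
Thus $|\Phi_j(y)|$ is the mass of the tail of $\rho_j$ beyond $y$. With $u_+=\max(u,0)$ we have
\begin{gather*}
-C_{ij}\log\big|e^u-(-1)^{i+j}e^{u'}\big|=-C_{ij}\max(u,u')+T_{ij}(u-u'),\\
\max(u,u')=u_++u'_+-\int\varphi_u\varphi_{u'}\,dy ,
\end{gather*}
where
\begin{equation}\label{T}
T_{ij}(u)=-C_{ij}\log\big(1-(-1)^{i+j}e^{-|u|}\big)=\sum_{k\ge1}(-1)^{k(i+j)}C_{ij}\frac{e^{-k|u|}}k .
\end{equation}
For bounded densities with compact support, the second line of \eqref{func} is therefore equal to $\cQ(\rho)-Pd\int u_+\rho_1\,du$, with
\begin{equation}
\cQ(\rho)=\frac12\int(\Phi,C\Phi)\,dy+\frac12\sum_{i,j}\iint T_{ij}(u-u')\,d\rho_i(u)\,d\rho_j(u').
\end{equation}

Let $T^{(l)}$ be the sum of the first $2l$ terms of \eqref{T}, and let $\cQ^{(l)}$ be the corresponding form. The entries of $T^{(l)}$ are bounded, continuous and nonnegative, and they increase to those of $T$. Each term of \eqref{T} is a positive definite kernel, because $C$ and $e^{-k|u|}$ are positive definite. So $\cQ^{(l)}$ is a nonnegative quadratic form in $(\Phi,\rho)$, and $\cQ$ is convex.

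\begin{defi}
Put $U_j(u)=V_j(e^u)-\delta_{j1}Pd\,u_+$. For nonnegative densities $\rho_j$ with masses $M_j$ and $\Phi_j\in L^2(\R)$ we set
\[
\cF[\rho]=\sum_j\int(U_j+\log\rho_j-1)\rho_j\,du+\cQ(\rho).
\]
\end{defi}

The functions $U_j$ are bounded below. The entropy is also well defined. Indeed, if $\pi(u)=\frac12(1+|u|)^{-2}$, then
\begin{equation}\label{ent}
\int\rho_j\log\rho_j=\int\rho_j\log\frac{\rho_j}\pi-M_j\log2-2\int\frac{|\Phi_j(y)|}{1+|y|}\,dy .
\end{equation}
The sign of $\Phi_j$ is fixed on each half-line, so the last term is a bounded linear functional of $\Phi_j\in L^2$.

\begin{prop}\label{tba}
The functional $\cF$ has a unique minimizer $\rho=\rho^P$. It is the only solution with masses $M_j$ and finite $\cF$ of the equations
\begin{equation}\label{tbaeq}
\log\rho_j(u)=\mu_j-V_j(e^u)+\sum_iC_{ji}\int\log\frac{|e^u-(-1)^{i+j}e^{u'}|}{\max(1,e^{u'})}\,\rho_i(u')\,du' ,
\end{equation}
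where the $\mu_j$ are constants. We have
\begin{equation}\label{minval}
\min\cF=\sum_jM_j(\mu_j-1)-\cQ(\rho),
\end{equation}
and this is also the infimum of \eqref{func} over bounded densities with compact support and masses $M_j$.
\end{prop}

\begin{proof}
By \eqref{ent} and the positivity of $C$, the norms $\|\Phi_j\|_2$ and the entropies relative to $\pi$ are bounded along a minimizing sequence. Along a subsequence, $\rho$ converges weakly in $L^1$ and $\Phi$ converges weakly in $L^2$. Every term is lower semicontinuous, so a minimizer exists. It is unique by strict convexity of the entropy.

For any $\rho$ with finite $\cF$, the convolutions $T_{ji}*\rho_i$ are bounded. This follows from the inequality $\alpha\beta\le\alpha\log(1+\alpha)+e^\beta-1$, since $e^{T_{ji}/4}-1$ is integrable. So the functions
\begin{equation}\label{W}
W_j(u)=U_j(u)-\int_0^u(C\Phi)_j\,dy+\sum_i(T_{ji}*\rho_i)(u)
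\end{equation}
are locally bounded. Equation \eqref{tbaeq} says that $\log\rho_j=\mu_j-W_j$.

Let $\rho$ be the minimizer. Let $\sigma$ have finite $\cF$ and agree with $\rho$ outside a compact interval. Comparing $\rho$ with $\rho+\alpha(\sigma-\rho)$ as $\alpha\downarrow0$, we see that $\rho$ minimizes $\sum_j\int(\log\sigma_j+W_j)\sigma_j$ among such $\sigma$. Hence $\rho_j$ is proportional to $e^{-W_j}$ on every compact interval, which proves \eqref{tbaeq}. Conversely, if $\rho$ is a solution with finite $\cF$, the convexity of $\cQ$ gives
\[
\cF[\sigma]-\cF[\rho]\ge\sum_j\int\sigma_j\log(\sigma_j/\rho_j)\ge0 .
\]

Integrating $\log\rho_j=\mu_j-W_j$ against $\rho_j$ gives \eqref{minval}. Here Fubini's theorem applies because $\Phi\in L^2$.

For the last claim, restrict $\rho_j$ to a large interval and restore its mass by a constant factor. The resulting density is bounded, and all terms of $\cF$ converge by dominated convergence.
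\end{proof}

\section{Free energy}

We evaluate the partition function of a chain with linearly varying pressure in two ways: by cutting it into almost homogeneous pieces, and by Theorem \ref{spec}.

The energy of an interval $I$ is
\[
H_I=\frac1d\sum_kv(L^d)_{kk}+G^h_I ,
\]
where $a_k$ is set to zero outside $I$ in the first term. We call that term the local part. It is a polynomial whose monomials have range at most $N_0$, after increasing $N_0$. Its part of degree $D$ has nonnegative coefficients and contains each $a_k^D$, $k\in I$.

\begin{lemma}\label{mom}
Consider a probability measure proportional to $e^{-H'}\prod a_k^{P_k-1}da_k$, with $0<P_k\le\bar P$. Suppose that $H'$ is the local part for a periodic chain, or for a chain cut into intervals, plus a function whose oscillation in each variable is at most $\kappa_0$. Then
\[
\E a_k^q=O(1)\quad\text{for each }q>0,\qquad \E|\log a_k|=O(1/P_k),
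\]
and $a_k\to0$ in probability as $P_k\to0$. The estimates depend only on $r,v,\bar P,\kappa_0$ and $q$.
\end{lemma}

\begin{proof}
Given the other variables, the law of $a_k$ is within a bounded factor of the law proportional to $a^{P_k-1}e^{-f(a)}da$, where the polynomial $f$ satisfies
\[
af'(a)\ge\kappa^{-1}a^D-b,\qquad |f(a)|\le ba\ \text{ for }a\le1 .
\]
Here $\kappa\ge1$ is a constant and $b=\kappa\big(1+\sum_{0<|i-k|\le N_0}a_i^{D-1}\big)$.

For this law and $q\ge D$, integration by parts gives $\E a^q\le\kappa(b+\bar P+q)\E a^{q-D}$. Hence $\E a^q=O(b^{q/D})$ by H\"older's inequality. The finite number $\Gamma=\max_k\E a_k^q$ therefore satisfies $\Gamma=O\big((1+\Gamma)^{1-1/D}\big)$, so it is bounded.

On $(0,1/b)$ the conditional density is comparable to a multiple of $a^{P_k-1}$. So the conditional mean of $(-\log ba_k)_+$ is $O(1/P_k)$, which gives the second estimate. Finally, the integral of $a^{P_k-1}e^{-f}$ over $(0,1/b)$ is at least $b^{-P_k}/(eP_k)$, while its integral over $(\alpha,\infty)$ is bounded in terms of $b$ and $\alpha>0$. This gives the last claim.
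\end{proof}

By Jensen's inequality, the partition functions of two energies satisfy
\[
|\log Z'-\log Z''|\le\max\big(\E'|H'-H''|,\ \E''|H'-H''|\big).
\]
Also $\partial\log Z/\partial P_k=\E\log a_k$. So Corollary \ref{add} and Lemma \ref{mom} give two rules.
\begin{enumerate}
\item[(i)] Cutting a chain at one place changes $\log Z$ by $O(1)$.
\item[(ii)] Replacing $P_k$ by $P'_k$ changes $\log Z$ by $O(|\log(P_k/P'_k)|)$.
\end{enumerate}
The constants are uniform for pressures in $(0,\bar P]$, and for $h$ in a bounded subset of a finite dimensional subspace of $\cH$.

By (i) and almost additivity, the free energy exists. For periodic and for open homogeneous chains,
\begin{equation}\label{Fbound}
\log Z_N=-NF(P,V)+O(1),\qquad F(P,V)-F(P',V)=O\big(|\log(P/P')|\big).
\end{equation}
By H\"older's inequality $F$ is concave in $(P,V)$.

Now put
\[
\ep=\frac Pm,\qquad P_k=\frac\ep r\Big\lceil\frac{n+1-k}d\Big\rceil,\qquad
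Z^{\rm lin}_m=\int e^{-H_{[1,n]}}\prod_{k=1}^na_k^{P_k}\frac{da_k}{a_k}.
\]

\begin{prop}\label{lin}
We have $\displaystyle\lim_{m\to\infty}\ep\log Z^{\rm lin}_m=-rd\int_0^PF(p,V)\,dp$.
\end{prop}

\begin{proof}
Cut the chain into blocks of length $l=\lfloor\sqrt m\rfloor$, starting from the right. On the $i$-th block replace the pressures by $Pil/K$. This changes them by a factor $1+O(1/i)$ for $i\ge2$, and by a factor $O(l)$ for $i=1$. By (i), (ii) and \eqref{Fbound},
\[
\log Z^{\rm lin}_m=-l\sum_iF(Pil/K,V)+O(\sqrt m\log m).
\]
The Riemann sums converge by the second estimate in \eqref{Fbound}, and $\ep K=rdP$.
\end{proof}

\begin{thm}\label{main}
For every $r\ge1$, every potential $V$ and every $P>0$,
\begin{equation}\label{mainf}
rd\int_0^PF(p,V)\,dp=\cF[\rho^P].
\end{equation}
In particular the right side is continuously differentiable in $P$, and $F(P,V)=\frac1{rd}\frac{d}{dP}\cF[\rho^P]$.
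\end{thm}

\begin{proof}
By Proposition \ref{lin} we must show that $\ep\log Z^{\rm lin}_m\to-\min\cF$.

Write $u_s=\log x_s$ and $V(x)=\sum_j\sum_{s\in S_j}V_j(x_s)$. By \eqref{xw}, \eqref{section} and Corollary \ref{add},
\[
H_{[1,n]}=V(x)+O(1).
\]
By \eqref{tau}, $\tau^{\ep/r}=\prod_jt_j^{-M_j}\prod_ka_k^{P_k}$. Multiply $Z^{\rm lin}_m$ by the constants $\int t_j^{-M_j}e^{-1/t_j}dt_j/t_j$, $1\le j\le r$. The passage from $(t_1,\dots,t_r,a)$ to $t$ is unimodular in logarithmic coordinates. So Theorem \ref{spec} gives
\begin{equation}\label{gas}
Z^{\rm lin}_m=e^{O(1)}\int\Omega(x)^\ep\exp\Big(-V(x)-\sum_{j=1}^r\frac1{t_j}+O\Big(\ep\sum_s|u_s|\Big)\Big)\prod_sw_s^{\ep-1}dw_s\,du_s ,
\end{equation}
where the $u_s$ are ordered within each $S_j$. Since $\ep n_j=M_j$, Stirling's formula gives
\begin{equation}\label{stir}
\ep\log\big(\Gamma(\ep)^{n_j}/n_j!\big)\longrightarrow M_j(1-\log M_j).
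\end{equation}

\emph{Lower bound.} By \eqref{tw}, the integral over $w$ is at least $\Gamma(\ep)^{K/2}$. Remove the ordering, at the cost of a factor $1/\prod n_j!$. Let $\sigma_j$ be bounded densities with compact support and masses $M_j$. Apply Jensen's inequality, with the $u_s$ independent and of density $\sigma_j/M_j$ for $s\in S_j$. Using \eqref{func} and \eqref{stir} we get
\[
\liminf\ep\log Z^{\rm lin}_m\ge-\cF[\sigma].
\]
By Proposition \ref{tba} the right side can be made arbitrarily close to $-\min\cF$.

\emph{Upper bound.} Consider the event, which depends only on $a$,
\begin{equation}\label{event}
t_j\sum_{s\in S_j}\frac{w_s}{1+x_s}\le\kappa\quad(1\le j\le r),\qquad\sum_s|u_s|\le m^{3/2}.
\end{equation}
We claim that, for a suitable constant $\kappa$ and all large $m$, it has probability at least $1/2$ under the measure that defines $Z^{\rm lin}_m$.

By \eqref{xw} and \eqref{gauge}, the first quantity is the ratio of two entries in one column of $B_{j,[1,K]}(1)$. It is therefore at most the largest ratio of two entries of the positive matrix $B_{j,[1,N_0]}(1)$. This is a continuous function of $\log a_1,\dots,\log a_{N_0}$. These variables are tight by Lemma \ref{mom}, since their pressures tend to $P$.

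For the second quantity, consider $Q_j$ as a polynomial in $c$. Then
\[
\sum_{s\in S_j}|u_s|\le\log\prod_{s\in S_j}(1+x_s)(1+x_s^{-1})=\log\frac{Q_j(1)^2}{Q_j(0)\,\ell_j}.
\]
Now $Q_j$ is proportional to an entry of $B_{j,[1,K]}(c)$. That entry is a sum of at most $2^K$ terms, each a power of $c$ times a squarefree monomial in $a$. So the right side is at most $2K\log2+2\sum_k|\log a_k|$. Its mean is $O(m\log m)$ by Lemma \ref{mom}, and the claim follows.

We may thus restrict \eqref{gas} to the event \eqref{event}. On it we have $1/t_j\ge\kappa^{-1}\sum_{s\in S_j}w_s/(1+x_s)$. After using this bound we integrate over all $w$, which gives
\[
\prod_s\Gamma(\ep)\big(\kappa(1+x_s)\big)^\ep=\Gamma(\ep)^{K/2}e^{O(\sqrt m)} .
\]

Put $\sigma_j=\ep\sum_{s\in S_j}\delta_{u_s}$ and fix $l$. Replace $T$ by the smaller kernel $T^{(l)}$ and insert the diagonal terms, whose sum is $O\big(\ep^2\sum_s(1+|u_s|)\big)=o(1)$. We obtain
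\[
-\ep^2\log\Omega(x)+\ep V(x)\ge\cQ^{(l)}(\sigma)+\sum_j\int U_j\,d\sigma_j-o(1).
\]
Let $\rho=\rho^P$, and let $W^{(l)}_j$ be given by \eqref{W} with $T^{(l)}$ in place of $T$. Since $\cQ^{(l)}$ is a nonnegative quadratic form, the right side is at least
\[
\sum_j\int W^{(l)}_j\,d\sigma_j-\cQ^{(l)}(\rho)-o(1).
\]
The resulting bound for the integrand is a product over $s$. By \eqref{stir},
\[
\limsup\ep\log Z^{\rm lin}_m\le\cQ^{(l)}(\rho)+\sum_jM_j\Big(1-\log M_j+\log\int e^{-W^{(l)}_j}du\Big).
\]
The differences $W_j-W^{(l)}_j$ are uniformly bounded and tend to zero pointwise. So the last integral tends to $M_je^{-\mu_j}$ as $l\to\infty$. The bound tends to $\cQ(\rho)+\sum_jM_j(1-\mu_j)$, which is $-\min\cF$ by \eqref{minval}.
\end{proof}

\section{Densities of states and currents}

We now differentiate \eqref{mainf} with respect to the potential. The first step is to exclude first order phase transitions.

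\begin{lemma}\label{diff}
For every $h\in\cH$ the function $f(\alpha)=F(P,V+\alpha h)$ is differentiable.
\end{lemma}

\begin{proof}
It suffices to consider $\alpha=0$. Let $q_-\le q_+$ be the one-sided derivatives of the concave function $f$. Split $[1,N]$ into intervals $I',I''$ in the proportions $\theta$ and $1-\theta$. Under \eqref{gge} consider the bounded random variables $X'=G^h_{I'}/N$ and $X''=G^h_{I''}/N$. By rule (i) and \eqref{Fbound},
\[
\log\E e^{\alpha X'+\beta X''}=|I'|\big(f(0)-f(-\alpha/N)\big)+|I''|\big(f(0)-f(-\beta/N)\big)+O(1).
\]
So every limit law of $(X',X'')$ satisfies
\[
\Big|\log\E e^{\alpha X'+\beta X''}-\theta\max_\pm\alpha q_\pm-(1-\theta)\max_\pm\beta q_\pm\Big|\le\kappa ,
\]
with $\kappa$ independent of $\alpha,\beta,\theta$.

It follows that $X'\le\theta q_+$ and $X''\ge(1-\theta)q_-$ almost surely. Letting $\alpha=-\beta\to\infty$, we find an atom of mass at least $e^{-\kappa}$ at the point where both are equalities.

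Since $G^h_{[1,N]}/N=X'+X''+O(1/N)$, any limit law of this variable has an atom of mass at least $e^{-\kappa}$ at $\theta q_++(1-\theta)q_-$, for every $\theta\in(0,1)$. This forces $q_+=q_-$.
\end{proof}

Sample $a$ from \eqref{gge} and take the largest $m$ with $K\le N$. From the nested spectrum of $a_1,\dots,a_n$ form the measures
\[
\nu_{j,N}=\frac1K\sum_{s\in S_j}\delta_{x_s}.
\]
They belong to the compact space of $r$-tuples of measures on $[0,\infty]$ with masses $(d-j)/(rd)$, with the weak topology. By \eqref{section}, $\nu_{1,N}$ describes the spectrum of a finite section of $L$.

\begin{thm}\label{dos}
The measures $\nu_{j,N}$ converge in probability to
\begin{equation}\label{nu}
\nu^P_j=\frac1{rd}\,\frac\partial{\partial P}\Big(\rho^P_j(\log x)\frac{dx}x\Big),
\end{equation}
where the derivative exists weakly for every $P>0$. They satisfy a large deviation principle with speed $N$ and rate function
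\[
\nu\mapsto\sup_{h\in\cH}\Big(F(P,V+h)-F(P,V)-\sum_j\int h_j\,d\nu_j\Big).
\]
The local charges have the averages $\lim_N\E q^l_k=\int x^l\,d\nu^P_1$.
\end{thm}

\begin{proof}
Write $\nu(h)=\sum_j\int h_j\,d\nu_j$. By Corollary \ref{add}, $N\nu_N(h)=G^h_{[1,N]}+O(1)$. Hence
\[
N^{-1}\log\E e^{-N\nu_N(h)}\longrightarrow F(P,V)-F(P,V+h).
\]
By Lemma \ref{diff} and convexity, the limit is differentiable on every finite dimensional subspace of $\cH$. The functionals $\nu\mapsto\nu(h)$ separate the points of our compact space. So the G\"artner--Ellis and Dawson--G\"artner theorems \cite{DZ} give the large deviation principle. Moreover $\nu_N$ converges in probability to a point $\nu^P$ characterized by
\[
\nu^P(h)=\partial_\alpha F(P,V+\alpha h)\big|_{\alpha=0}.
\]
This is continuous in $P$, because $F$ is continuous in $P$, and concave and differentiable in $\alpha$.

By \eqref{mainf}, the minimum of $\cF$ for the potential $V+\alpha h$ has derivative $rd\int_0^P\nu^p(h)\,dp$ at $\alpha=0$. This minimum is at most
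\[
\cF[\rho^P]+\alpha\sum_j\int h_j(e^u)\rho^P_j\,du ,
\]
with equality at $\alpha=0$. The two derivatives therefore agree, and this proves \eqref{nu}.

Finally, by \eqref{section}, $K\int x^l\,d\nu_{1,N}$ differs from $\sum_{k=1}^Nq^l_k$ by boundary terms. By Lemma \ref{mom} these have bounded mean, and every moment of $\E\nu_{1,N}$ is bounded in $N$. So the moments converge.
\end{proof}

We turn to the currents. By \eqref{lax} and \eqref{inb},
\[
\dot q^l_k=J^l_k-J^l_{k+1},\qquad\frac d{dt}\log a_k=J^0_k-J^0_{k+1},
\]
where
\[
J^l_k=-\frac1d\sum_{i=1}^d(L^{dl})_{k-i,\,k-i+d}\quad(l\ge1),\qquad
J^0_k=-\sum_{i=1}^r(a_{k-i}+\dots+a_{k+i-1}).
\]

Assume that $h=0$, and group the sites into blocks of length $N_0$. For $N$ a multiple of $N_0$, the measure \eqref{gge} is then defined by a strictly positive transfer kernel. This kernel is Hilbert--Schmidt, also after multiplication by polynomials in $a$ and $\log a$. It is analytic in $P$ and in the parameter $\beta$ of the potential $v(x)+\beta x$. By Jentzsch's theorem its leading eigenvalue is simple and strictly dominant.

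As in \cite{MM2}, the ensembles therefore converge to a stationary state $\langle\cdot\rangle$ with exponentially decaying correlations. For local polynomials $f$,
\begin{equation}\label{resp}
\partial_P\langle f\rangle=\sum_k\cov(f,\log a_k),\qquad\partial_\beta\langle f\rangle=-\sum_k\cov(f,a_k).
\end{equation}

\begin{thm}\label{cur}
Let $h=0$, and let $\rho^{P,\beta}$ be the solution of \eqref{tbaeq} for the potential $v(x)+\beta x$. Then for every $l\ge1$
\begin{equation}\label{curf}
\langle J^l_0\rangle=\frac\partial{\partial\beta}\Big|_{\beta=0}\int e^{lu}\rho_1^{P,\beta}(u)\,du .
\end{equation}
\end{thm}

\begin{proof}
We use the symmetry of the charge--current covariance, as Spohn did for the Toda lattice \cite{Sp2}. Invariance under the flow gives
\[
\cov(J^l_k-J^l_{k+1},\log a_0)+\cov(q^l_k,J^0_0-J^0_1)=0 .
\]
Multiply by $k$ and sum over $k$. Since $-J^0_0$ is a sum of $rd$ of the variables $a_i$,
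\[
\sum_k\cov(J^l_k,\log a_0)=\sum_k\cov(q^l_k,J^0_0)=-rd\sum_k\cov(q^l_k,a_0).
\]
By \eqref{resp} this says that $\partial_P\langle J^l_0\rangle=rd\,\partial_\beta\langle q^l_0\rangle$.

The polynomial $J^l_0$ has no constant term, so $\langle J^l_0\rangle\to0$ as $P\to0$ by Lemma \ref{mom}. Integrate the last identity in both $P$ and $\beta$, and use Theorem \ref{dos}. The result is
\[
\int_0^\beta\langle J^l_0\rangle_{P,\beta'}\,d\beta'=\int e^{lu}\big(\rho_1^{P,\beta}-\rho_1^{P,0}\big)\,du .
\]
Differentiation in $\beta$ gives \eqref{curf}.
\end{proof}

\begin{exam}
For $v(x)=bx$ and $h=0$ the $a_k$ are independent gamma variables, and $F=P\log b-\log\Gamma(P)$. Translating all the densities by $y$ changes the second line of \eqref{func} by $-\frac12rdP^2y$. So the minimizer satisfies
\[
\int e^u\rho_1\,du=\frac{rdP^2}{2b}.
\]
Theorems \ref{dos} and \ref{cur} then give $\langle a_0\rangle=P/b$ and $\langle J^1_0\rangle=-rdP^2/(2b^2)$. Both agree with a direct computation from \eqref{inb}.
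\end{exam}

\end{document}
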